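\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Ef}{\mathbb{E}}
\newcommand{\Pol}{\mathbb{P}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Tor}{\mathcal{T}}
\newcommand{\dv}{\operatorname{div}}

\title{Stationary states of electrically driven fluids\\ to all orders in derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A charged fluid that loses energy and momentum to its surroundings can be stationary in an electric field of order zero in derivatives. Such states have been constructed in flat space, through first order in derivatives, by modifying a single hydrostatic constraint. It was left open how many constraints can be given up. We answer this question for non-dissipative fluids at every derivative order, in any dimension, and with arbitrary electromagnetic fields and Aristotelian geometry. A flow is consistent with the relaxed equations for every generating functional if and only if it is incompressible and, on an open dense set, each streamline is an orbit of a symmetry of the whole configuration. The symmetry may change from one streamline to the next. We give the relaxation terms in closed form and list all such flows in flat two-dimensional space. They include sheared states with a temperature gradient and states driven by a rotating field. We also derive a necessary and sufficient condition for the linear stability of the uniform ideal Drude state at all wavevectors and field strengths.
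\end{abstract}

\section{Introduction}

In a DC transport experiment, a field of the experimenter's choosing drives a steady current, and the sample passes the injected energy and momentum to its environment. Ordinary hydrostatics does not describe this situation. It is built on a single Killing vector \cite{Banerjee,Jensen}, and it requires the electric field to be cancelled by the gradient of the chemical potential \cite{Kovtun}.

Amoretti, Brattan, Martinoia and Matthaiakakis \cite{ABMM} removed this restriction by adding energy and momentum sinks, $\Gamma_\varepsilon$ and $\Gamma_i$, to boost-agnostic hydrodynamics \cite{deBoer,ArmasJain}. In flat space and without magnetic field, they kept the constraints
\begin{equation}\label{old}
\begin{gathered}
\partial_\mu T=0,\qquad \partial_t v^i=0,\qquad \partial_iv_j+\partial_jv_i=0,\\
\partial_t\Ef_i+v^j\partial_j\Ef_i+\Ef_j\partial_iv^j=0,\qquad \partial_i\Ef_j-\partial_j\Ef_i=0,
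\end{gathered}
\end{equation}
and replaced $\Ef_i=\partial_i\mu$ with a Drude constraint,
\begin{equation}\label{oldDrude}
n(\Ef_i-\partial_i\mu)=\Gamma_i,\qquad \Gamma_\varepsilon=v^i\Gamma_i .
\end{equation}
Their construction extends to first order in derivatives. They posed as an open question the largest set of constraints that can be broken consistently. Later work added first order dissipation, with the field counted as order one and with \eqref{old} still imposed \cite{ABMR}. A related effective theory has been tested against a probe brane model \cite{BMBA}. To our knowledge, neither the extension to higher orders nor the open question has been settled.

Here we settle both for the non-dissipative theory. The strength of the hydrostatic constraints is that they solve the equations of motion whatever the generating functional may be. We ask for all flows that retain this property once sinks are allowed. The answer is
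\begin{equation}\label{answer}
\dv u=0,\qquad u(x)=\xi_{(x)}(x),
\end{equation}
where $\xi_{(x)}$ generates a local symmetry of the geometry, the electromagnetic field and the fluid variables, and $x$ runs over an open dense set. The states of \cite{ABMM,ABMR} are those for which one symmetry serves all streamlines. In general the symmetry depends on the streamline. As a result, every constraint in \eqref{old} except the Bianchi identity can be violated, and we show that this already happens with the sinks used in \cite{ABMM}.

Several of our tools are known. We use the generating functional away from equilibrium as a Lagrangian, following Haehl, Loganayagam and Rangamani \cite{HLR}; see \cite{deBoer} for the boost-agnostic case. Asking for flows that suit every constitutive relation is a classical theme of continuum mechanics \cite{FT}, although there one cannot adjust a sink. The passage from invariants to symmetries adapts Nomizu's method \cite{Nomizu}, which has been developed further in \cite{CO,Pecastaing}. The new step is to show that charge conservation alone forces every scalar to be constant along the flow. This is what turns these tools into a classification.

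A stationary state is of most use when it is stable. In \cite{ABMM} a stability condition was found at zero wavevector and weak field. Stronger driving can excite roll waves, which are governed in one dimension by Whitham's condition \cite{Whitham} and have recently been predicted for electron fluids \cite{Liong}. For shallow water with a general friction law, Zayko and Eglit showed that oblique waves can grow first \cite{ZE}. These fluid models have a Galilean-invariant ideal part. We obtain the exact criterion without any boost symmetry, and find oblique instabilities that have no Galilean counterpart.

In section \ref{sec:all} we derive the relaxed equations at all orders. In section \ref{sec:class} we classify the stationary flows and construct new driven states. Section \ref{sec:stab} treats stability, and section \ref{sec:disc} discusses the scope of the results. Two longer proofs are given in the appendices.

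\section{Relaxed hydrodynamics at all orders}\label{sec:all}

\subsection{Geometry and fluid variables}

An Aristotelian spacetime of dimension $d+1$ carries a clock form $\tau_\mu$ and a spatial metric $h_{\mu\nu}$ of rank $d$. The vector $\nu^\mu$ is defined by $h_{\mu\nu}\nu^\nu=0$ and $\tau_\mu\nu^\mu=-1$. Frames $(-\nu,e_a)$, with $e_a$ orthonormal and annihilated by $\tau$, are related by $O(d)$ rotations. We write $e$ for the volume density and $\dv X=e^{-1}\partial_\mu(eX^\mu)$. We fix a connection built from $\tau$ and $h$ with $\nabla\tau=\nabla h=0$, such as that of \cite{deBoer}, and denote its torsion and curvature by $\Tor$ and $R$.

Given a gauge field $A_\mu$, a thermal vector $\beta^\mu$ and a gauge parameter $\Lambda$, the fluid variables are
\begin{equation}
T=\frac1{\tau_\mu\beta^\mu}>0,\qquad u^\mu=T\beta^\mu,\qquad \frac{\mu}{T}=\alpha=A_\mu\beta^\mu+\Lambda .
\end{equation}
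We do not assume that $\beta^\mu$ is a Killing vector. The field strength $F=\mathrm dA$ is of order zero and may have a magnetic part. In flat space $\tau=\mathrm dt$, $u^\mu=(1,v^i)$ and $F_{i0}=\Ef_i$. We write $\theta=\dv u$.

A \emph{configuration} is a smooth choice of $(\tau,h,F,T,\mu,u)$. A \emph{symmetry} of a configuration is a locally defined vector field whose Lie derivative annihilates all six fields. A \emph{scalar} is an $O(d)$-invariant function of the frame components of
\begin{equation}\label{Psi}
\Psi=(T,\mu,u,F,\Tor,R)
\end{equation}
and finitely many of their covariant derivatives. It is smooth in $(T,\mu,u,F)$ and polynomial in the other arguments. These are the terms of the derivative expansion. A symmetry preserves $\nabla$, and hence every scalar.

\subsection{Constitutive relations}

Let $L$ be any scalar and let $W=\int \mathrm d^{d+1}x\,e\,L$. The functionals of \cite{ABMM} are the special cases of order zero and one. Varying the fluid variables at fixed $(\tau,h,F)$ defines the entropy, free charge and momentum densities,
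\begin{equation}\label{dens}
\delta W=\int e\,\big(S\,\delta T+N\,\delta\mu+\Pi_\mu\,\delta u^\mu\big),\qquad \nu^\mu\Pi_\mu=0 .
\end{equation}
Covariant integration by parts produces only torsion terms, so $S$ and $N$ are again scalars. For the ideal fluid, $L$ is the pressure $P$, and $S=s$, $N=n$. Without magnetic field, its momentum and polarisation are
\begin{equation}\label{ideal}
\vec\Pi=\frac{\partial P}{\partial\vec v}=\rho_{\rm m}\vec v+\beta_\Pol\vec\Ef,\qquad
\vec\Pol=\frac{\partial P}{\partial\vec\Ef}=\kappa_\Ef\vec\Ef+\beta_\Pol\vec v .
\end{equation}

Now regard $W$ as a functional of $(\tau,h,F,\beta,\alpha)$. Its general variation is
\begin{equation}\label{var}
\delta W=\int e\,\Big(-T^\mu\delta\tau_\mu+\tfrac12T^{\mu\nu}\delta h_{\mu\nu}+\tfrac12M^{\mu\nu}\delta F_{\mu\nu}+TN\,\delta\alpha+T\mathfrak h_\mu\,\delta\beta^\mu\Big).
\end{equation}
A variation of $\beta$ alone gives $\delta T=-T^2\tau_\mu\delta\beta^\mu$, $\delta\mu=\alpha\,\delta T$ and $\delta u^\mu=T(\delta\beta^\mu-u^\mu\tau_\nu\delta\beta^\nu)$. Comparison with \eqref{dens} yields
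\begin{equation}\label{hdef}
\mathfrak h_\mu=\Pi_\mu-(TS+\mu N+u^\nu\Pi_\nu)\,\tau_\mu,\qquad u^\mu\mathfrak h_\mu=-TS-\mu N .
\end{equation}
The stress-energy-momentum tensor is $T^\mu{}_\rho=-T^\mu\tau_\rho+T^{\mu\nu}h_{\nu\rho}$. The charge current follows by varying $A_\mu$ at fixed $\beta$ and $\Lambda$:
\begin{equation}\label{J}
J^\mu=Nu^\mu+e^{-1}\partial_\nu(eM^{\mu\nu}).
\end{equation}
Since $M^{\mu\nu}$ is antisymmetric, the second term is identically conserved.

\subsection{Relaxation}

The relaxed equations of motion are
\begin{equation}\label{eom}
\begin{gathered}
\mathcal D_\rho\equiv e^{-1}\partial_\mu(eT^\mu{}_\rho)+T^\mu\partial_\rho\tau_\mu-\tfrac12T^{\mu\nu}\partial_\rho h_{\mu\nu}-F_{\rho\mu}J^\mu=-\Gamma_\rho,\\
\dv J=0 .
\end{gathered}
\end{equation}
In flat space $\Gamma_\rho=(-\Gamma_\varepsilon,\Gamma_i)$. As in \cite{ABMM}, charge does not relax.

Insert into \eqref{var} the Lie derivatives of the fields along a compactly supported vector $\xi$, for which $\delta W=0$. Because $\mathrm dF=0$, we have $\Lie_\xi F=\mathrm d(\iota_\xi F)$, so the third term contributes $\xi^\rho F_{\rho\mu}(J^\mu-Nu^\mu)$. Together with the first two terms this gives $-\xi^\rho(\mathcal D_\rho+NF_{\rho\mu}u^\mu)$. In the last term we use $\Lie_\xi\beta=-\Lie_\beta\xi$ and integrate by parts. Since $\xi$ is arbitrary, every configuration satisfies
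\begin{equation}\label{noether}
\mathcal D_\rho=N\big(T\partial_\rho\alpha-F_{\rho\mu}u^\mu\big)+(\Lie_\beta+\dv\beta)(T\mathfrak h_\rho).
\end{equation}
With $\beta=u/T$, the last term equals $(\Lie_u+\theta)\mathfrak h_\rho-u^\mu\mathfrak h_\mu\,\partial_\rho T/T$. By \eqref{hdef} and \eqref{J}, the equations \eqref{eom} are therefore equivalent to
\begin{gather}
\Gamma_\rho=N\big(F_{\rho\mu}u^\mu-\partial_\rho\mu\big)-S\,\partial_\rho T-(\Lie_u+\theta)\,\mathfrak h_\rho,\label{master}\\
\dv(Nu)=0 .\label{charge}
\end{gather}
Contracting \eqref{master} with $u^\rho$ and using \eqref{hdef} once more, we find
\begin{equation}\label{entropy}
T\dv(Su)+\mu\dv(Nu)=u^\rho\Gamma_\rho .
\end{equation}

No truncation has been made. Equation \eqref{entropy} shows that on any solution, stationary or not, the entropy current $Su^\mu$ is conserved precisely when $u^\rho\Gamma_\rho=0$. The relation $\Gamma_\varepsilon=v^i\Gamma_i$ thus receives no derivative corrections.

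We can also complete the construction of \cite{ABMM}. Suppose that $\beta$ preserves $\tau$, $h$, $F$ and $\mu$, though not necessarily $A_\mu$. Then $\beta$ is a symmetry, so \eqref{charge} holds and the last term of \eqref{noether} vanishes. What remains is
\begin{equation}\label{allDrude}
\Gamma_\rho=N\Big(F_{\rho\mu}u^\mu-T\partial_\rho\frac\mu T\Big),\qquad u^\rho\Gamma_\rho=0 .
\end{equation}
This is the Drude constraint \eqref{oldDrude} at every derivative order, on curved backgrounds and with magnetic fields. All derivative corrections on the right hand side are contained in the free charge density $N$.

\section{The largest class of stationary flows}\label{sec:class}

\subsection{Which constraints can be broken}

Call a configuration \emph{universal} if, for every scalar $L$, there is a sink $\Gamma_\rho$ with which it solves \eqref{eom}. Ordinary hydrostatic states are universal with $\Gamma_\rho=0$, and the states just described are universal with the sink \eqref{allDrude}. A set of constraints that solves the relaxed equations independently of the thermodynamic and transport coefficients in $W$ can only have universal solutions. We therefore take the open question of \cite{ABMM} to be the problem of finding all universal configurations.

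Equation \eqref{master} determines the sink uniquely, so the whole restriction comes from \eqref{charge}. The choice $L=\mu$ has $N=1$, and gives $\theta=0$. It follows that for every $L$, the density $N$ must be constant along streamlines.

This does not immediately constrain an arbitrary scalar $\phi$, because $\phi$ need not be a variational derivative. Suppose, however, that $\phi(x)\neq\phi(y)$ at two points of one streamline. Let $m$ be the highest order of the derivatives of $\mu$ in $\phi$. By Hermite interpolation there is a polynomial $g$ with
\begin{equation}\label{hermite}
g(\phi(x))=1,\quad g(\phi(y))=0,\quad g^{(j)}(\phi(x))=g^{(j)}(\phi(y))=0\quad(1\le j\le m+1).
\end{equation}
The scalar $L=\mu\,g(\phi)$ has
\begin{equation}
N=g(\phi)+e^{-1}\sum_{|I|\le m}(-1)^{|I|}\,\partial_I\Big(e\,\mu\,g'(\phi)\frac{\partial\phi}{\partial(\partial_I\mu)}\Big),
\end{equation}
where $I$ is a multi-index. After the derivatives are carried out, each term in the sum contains a factor $g^{(j)}(\phi)$ with $1\le j\le m+1$. Hence $N(x)=1$ and $N(y)=0$, and charge is not conserved. So in a universal configuration every scalar is constant along streamlines.

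Conversely, if $\theta=0$ and all scalars are constant along streamlines, then $\dv(Nu)=\dv(Su)=0$ for every $L$. The configuration is universal, and \eqref{entropy} gives $u^\rho\Gamma_\rho=0$.

In appendix \ref{app:sym} we show that this infinite set of conditions has a simple geometric meaning. Together these arguments prove our main result.

\medskip
\noindent\textbf{Summary of the stationarity conditions.} \emph{For a smooth configuration on any Aristotelian spacetime, the following are equivalent.}
\begin{enumerate}
\item[(i)] \emph{The configuration is universal.}
\item[(ii)] \emph{$\theta=0$, and $u^\mu\partial_\mu\phi=0$ for every scalar $\phi$.}
\item[(iii)] \emph{$\theta=0$, and for each point $x$ of an open dense set there is a symmetry $\xi$, defined near $x$, with $\xi(x)=u(x)$. The streamline through $x$ is then locally an orbit of $\xi$.}
\end{enumerate}
\emph{For such a configuration and any $L$, the sink is unique and is given by \eqref{master}. It satisfies $u^\rho\Gamma_\rho=0$, and no entropy is produced.}
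\medskip

Some comments are in order. First, stationarity and entropy conservation were not assumed; both follow from charge conservation. Second, the result does not rely on admitting unphysical equations of state. Since $N$ is linear in $L$, a flow that conserves charge for a given $L_0$ but violates (ii) fails to conserve it for some $L_0+\epsilon L$, with $\epsilon\neq0$ arbitrarily small.

Third, the answer cannot be seen at ideal order. Take $F=0$, constant $T$ and $\mu$, and a uniform velocity of constant magnitude whose direction $\vartheta(t)$ is arbitrary. This flow conserves charge for every ideal fluid. But $L=\mu(\partial_t\vec v)^2$ gives $N=\vec v^{\,2}\dot\vartheta^2$, so it is universal only if it turns at a constant rate.

\subsection{Flat space in two dimensions}\label{sec:list}

For planar systems we can solve (iii) completely. In flat space a symmetry is the sum of a constant multiple of $\partial_t$ and a time-independent Euclidean Killing vector. Near a point of the dense set in (iii), let $\mathfrak g$ be the symmetry algebra and $\mathfrak g_0$ its purely spatial part. Since $\tau_\mu u^\mu=1$, the algebra is spanned by $\mathfrak g_0$ and one element $\partial_t+\eta$, with $[\eta,\mathfrak g_0]\subset\mathfrak g_0$.

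A subalgebra of the planar Euclidean algebra is trivial, is generated by one translation or one rotation, or contains both translations. In each case we impose invariance of the fields and require $u$ to be tangent to the orbits. After a choice of axes this gives four families.
\begin{enumerate}
\item[A.] \emph{Rigid flows}, $\mathfrak g_0=0$. Here $u=\partial_t+\eta$ is a uniform translation or rotation. It carries along arbitrary profiles of $T$, $\mu$ and $F$.
\item[B.] \emph{Parallel flows}, $\mathfrak g_0=\langle\partial_x\rangle$. We may take $\eta=v_y\partial_y$ with $v_y$ constant. Then $T$, $\mu$, $F$ and $v_x$ are arbitrary functions of $y-v_yt$.
\item[C.] \emph{Circular flows}, $\mathfrak g_0=\langle\partial_\varphi\rangle$. We may take $\eta=0$. All fields are static and axisymmetric, and the velocity is azimuthal with an arbitrary radial profile.
\item[D.] \emph{Uniform rotating states}, $\mathfrak g_0\supset\langle\partial_x,\partial_y\rangle$. We may take $\eta$ to be a rotation. Then $T$, $\mu$ and $F_{xy}$ are constant, while $\vec v$ and $\vec\Ef$ are uniform and rotate at a common constant rate.
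\end{enumerate}
In every case $F$ must be closed. Each family has $\theta=0$, so each is universal, and locally on a dense set there are no others. The states obeying \eqref{old} are rigid flows of constant temperature.

\subsection{New driven states and their conductivity}

In a given material the sink is prescribed by a constitutive relation, and \eqref{master} selects which universal flows occur. In flat space it reads
\begin{equation}\label{genDrude}
\Gamma_i=N\big(\Ef_i+F_{ij}v^j-\partial_i\mu\big)-S\,\partial_iT-\Pi_j\partial_iv^j-(\partial_t+v^j\partial_j)\Pi_i ,
\end{equation}
with $\Gamma_\varepsilon=v^i\Gamma_i$. This is the general Drude constraint. To show that the new families are populated, we set $F_{xy}=0$ and take the order zero sink of \cite{ABMM},
\begin{equation}\label{sink}
\Gamma_i=\Gamma_\Pi\Pi_i+\Gamma_\Pol\Pol_i .
\end{equation}
We assume that $n$ and $Z_0=\rho_{\rm m}\Gamma_\Pi+\beta_\Pol\Gamma_\Pol$ are non-zero at $\vec v=\vec\Ef=0$.

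Consider first an ideal fluid in family B, with $v_y=0$ and a constant field $\Ef$ along $x$. The two components of \eqref{genDrude} are
\begin{equation}
\partial_yP=0,\qquad \Gamma_x-n\Ef=0 .
\end{equation}
At $v_x=\Ef=0$, the Jacobian of $(P,\Gamma_x-n\Ef)$ with respect to $(\mu,v_x)$ is $nZ_0\neq0$. By the implicit function theorem, for small $\Ef$ \emph{any} profile $T(y)$ close to a constant extends to a solution. Its velocity is $v_x=\Ef\,(n-\beta_\Pol\Gamma_\Pi-\kappa_\Ef\Gamma_\Pol)/Z_0$, evaluated locally. The flow is sheared unless this mobility is constant along isobars. These solutions violate the first and third constraints in \eqref{old}.

Next consider family D. Write planar vectors as complex numbers, with $v=v_0e^{-i\Omega t}$ and $\Ef=\Ef_0e^{-i\Omega t}$. Allow any $L$, and allow any covariant derivative corrections to \eqref{sink}. By symmetry, every vector built from the fields is a constant times $e^{-i\Omega t}$. Equation \eqref{genDrude} therefore collapses to one complex equation,
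\begin{equation}\label{rot}
\Gamma-i\Omega\,\Pi-N\Ef=0 ,
\end{equation}
where $\Gamma=\Gamma_x+i\Gamma_y$. Its left hand side is covariant under a common change of phase of $v_0$ and $\Ef_0$. So it vanishes at $v_0=\Ef_0=0$, and its derivative in $v_0$ there is multiplication by a complex number $Z(\Omega)$. This is a polynomial in $\Omega$ with $Z(0)=Z_0$. Hence, for all but finitely many $\Omega$, there is a unique small solution for every sufficiently small $\Ef_0$. At ideal order,
\begin{equation}\label{rotv}
v=\frac{n-(\Gamma_\Pi-i\Omega)\beta_\Pol-\Gamma_\Pol\kappa_\Ef}{(\Gamma_\Pi-i\Omega)\rho_{\rm m}+\Gamma_\Pol\beta_\Pol}\,\Ef,\qquad
\frac{J}{\Ef}=(n-i\Omega\beta_\Pol)\frac v\Ef-i\Omega\kappa_\Ef .
\end{equation}
The coefficients are evaluated on the solution, so \eqref{rotv} is a non-linear optical conductivity. At $\Omega=0$ it reduces to the DC result of \cite{ABMM}. States with this symmetry are familiar from holography \cite{Floquet}. For $\Omega\ne0$ they violate the second and fourth constraints in \eqref{old}.

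Thus no constraint in \eqref{old} is indispensable, apart from the Bianchi identity. What cannot be given up is condition (ii).

\section{Linearised stability}\label{sec:stab}

We return to the uniform ideal Drude state, in $d\ge2$, with a constant external field of arbitrary strength along $x$ and with $\vec v$ parallel to it. We assume $n>0$ and thermodynamic stability, meaning that the Hessian of $P$ in $(T,\mu,\vec v)$ is positive definite. The sink is $\Gamma_i=nf_i$ and $\Gamma_\varepsilon=v^i\Gamma_i$, where $\vec f$ is any smooth rotation-covariant function of $(T,\mu,\vec v,\vec\Ef)$.

Introduce $V=1/n$, $\sigma=s/n$, $\vec p=\vec\Pi/n$ and $D_t=\partial_t+v^j\partial_j$. Equations \eqref{master}--\eqref{entropy} become
\begin{equation}\label{lag}
D_tV=V\partial_iv^i,\qquad D_t\sigma=0,\qquad D_tp_i=-V\partial_iP+\Ef_i-f_i .
\end{equation}
The fluctuation $\delta\sigma$ is simply advected. It contributes one neutral mode, and we may set it to zero when looking for the others.

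The Hessian of $P$ can be written as $n(\delta\sigma\,\delta T+\delta\vec p\cdot\delta\vec v-\delta V\delta P)$. Its positivity implies $(\partial P/\partial V)_{\sigma,\vec p}<0$, so $(P,\sigma,\vec p)$ are good variables. The enthalpy per charge obeys $\mathrm dH=V\mathrm dP+T\mathrm d\sigma+\vec v\cdot\mathrm d\vec p$. The resulting Maxwell relation and the symmetry about the $x$ axis give
\begin{equation}
\delta V=-a\,\delta P+b\,\delta p_x,\qquad \delta v_x=b\,\delta P+m_\parallel\delta p_x,\qquad \delta\vec v_\perp=m_\perp\delta\vec p_\perp .
\end{equation}
The Hessian is now $n(a\,\delta P^2+m_\parallel\delta p_x^2+m_\perp\delta\vec p_\perp^{\;2})$, so $a$, $m_\parallel$ and $m_\perp$ are positive. We parametrise the linearised sink by
\begin{equation}
\delta f_x=\gamma_\parallel(\delta p_x+\zeta\,\delta V),\qquad \delta\vec f_\perp=\gamma_\perp\delta\vec p_\perp ,
\end{equation}
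and assume that the two rates are non-zero. For the sink \eqref{sink}, $\gamma_\perp=Z_0/\rho_{\rm m}$ is the rate $\Gamma_{\rm eff}$ of \cite{ABMM}. Finally, with $w=\sqrt{b^2+am_\parallel}$, define
\begin{equation}
\chi=\frac bw,\qquad M=\zeta w,\qquad c_\pm=\frac{Vw}a(\chi\pm1),\qquad c_0=\frac{Vw}a(\chi+M).
\end{equation}
Note that $|\chi|<1$, so $c_-<0<c_+$. Relative to the flow, $c_\pm$ are the two sound speeds along $x$, and $c_0$ is the speed of long density waves. The asymmetry $\chi$ vanishes for a Galilean fluid.

Take fluctuations proportional to $\exp[\lambda t+ik(x-v_xt)+i\vec k_\perp\cdot\vec x_\perp]$. The $d-2$ momentum components orthogonal to both $\vec\Ef$ and $\vec k_\perp$ have $\lambda=-\gamma_\perp$. With $\tilde\gamma=\gamma_\parallel(1+\chi M)$, the remaining fluctuations obey
\begin{equation}
\begin{gathered}
\lambda(b\,\delta p_x-a\,\delta P)=iV\big[k(b\,\delta P+m_\parallel\delta p_x)+k_\perp m_\perp\delta p_\perp\big],\\
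(\lambda+\tilde\gamma)\,\delta p_x=(a\gamma_\parallel\zeta-iVk)\,\delta P,\qquad(\lambda+\gamma_\perp)\,\delta p_\perp=-iVk_\perp\delta P .
\end{gathered}
\end{equation}
Setting $q^2=V^2m_\perp k_\perp^2/a$, the determinant of this system is proportional to
\begin{equation}\label{disp}
\Delta=(\lambda+\gamma_\perp)\Big[(\lambda+ic_+k)(\lambda+ic_-k)+\gamma_\parallel(\lambda+ic_0k)\Big]+q^2(\lambda+\tilde\gamma).
\end{equation}
We locate the roots of $\Delta$ in appendix \ref{app:roots}, with the following result.

\medskip
\noindent\textbf{Summary of the stability conditions.} \emph{The Drude state has no exponentially growing mode at any wavevector if and only if}
\begin{equation}\label{crit}
\gamma_\parallel>0,\quad\gamma_\perp>0,\quad|M|\le1,\quad
\frac{2\gamma_\perp}{\gamma_\parallel}\ge1+\chi M-\sqrt{(1-\chi^2)(1-M^2)} .
\end{equation}

The first two conditions come from zero wavevector. The third is Whitham's condition $c_-\le c_0\le c_+$. For a Galilean fluid with $\vec f=\gamma(n)\vec p$ and sound speed $c_s$, it reads $|v\,\mathrm d\ln\gamma/\mathrm d\ln n|\le c_s$, which is the threshold of \cite{Liong}. The last condition controls oblique waves. The case $\chi=0$ corresponds to the problem studied in \cite{ZE}.

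At zero field, isotropy gives $\chi=M=0$ and $\gamma_\parallel=\gamma_\perp$. By continuity, the weak field condition $\Gamma_{\rm eff}>0$ of \cite{ABMM} then ensures stability at all wavevectors. For a constant rate, $\vec f=\gamma\vec p$ with $\gamma>0$, we have $M=0$ and $\gamma_\parallel=\gamma_\perp$ at any field. That state is stable at every field strength, for every thermodynamically stable equation of state.

The absence of Galilean symmetry has a qualitative effect. Let $\vec f$ depend on $\vec p$ alone, with both rates positive, so that $M=0$. A Galilean fluid is then always stable. For $\chi\neq0$, oblique waves grow as soon as $2\gamma_\perp/\gamma_\parallel<1-\sqrt{1-\chi^2}$, although no longitudinal wave does.

\section{Discussion}\label{sec:disc}

We have extended the stationary states of \cite{ABMM} to all orders in derivatives, to magnetic fields and to curved backgrounds, and we have determined how far the class can be enlarged. The Killing condition of hydrostatics is replaced by \eqref{answer}. Any weaker condition admits a flow that violates charge conservation for some fluid. The sinks are fixed by the three densities $S$, $N$ and $\Pi_\mu$, so the lengthy expressions for the stress tensor are never needed.

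The classification concerns constraints that do not depend on the generating functional. A particular fluid can have further steady solutions that rely on its own equation of state. We have also left out dissipative terms. Viscosity and heat conduction act on the sheared states of families B and C, and will in general restrict their profiles. Family D is more robust, since symmetry makes any covariant charge current conserved on it. It would be interesting to build the dissipative theory of \cite{ABMR} around these states.

The criterion \eqref{crit} is exact for the ideal relaxed equations in a fixed external field. It does not address non-linear stability or the long-range Coulomb interaction. Close to the oblique threshold, the growing modes have frequencies well above the relaxation rates, so viscosity should shift that threshold. Computing this shift is a natural next step.

\appendix

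\section{From constant scalars to symmetries}\label{app:sym}

Here we show that (ii) and (iii) are equivalent. If (iii) holds, then $u^\mu\partial_\mu\phi=\xi^\mu\partial_\mu\phi=0$ on a dense set, and hence everywhere. For the converse we adapt the method of \cite{Nomizu} to a geometry with torsion and matter fields.

Our conventions are $\Tor(X,Y)=\nabla_XY-\nabla_YX-[X,Y]$ and $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Let $\mathcal E$ be the bundle of pairs $\kappa=(\xi,B)$, where $\xi$ is a vector and $B\in\mathfrak{so}(d)$ is an endomorphism annihilating $\tau$ and $h$. Such a pair acts on a tensor field $\Theta$ as the derivation $\kappa\Theta=\nabla_\xi\Theta+B\Theta$, and it is determined by this action. Define a connection on $\mathcal E$ by
\begin{equation}\label{Dconn}
D_X\kappa=\big(\nabla_X\xi+BX+\Tor(\xi,X),\ \nabla_XB-R(\xi,X)\big).
\end{equation}
The Ricci identity $\nabla^2_{X,Y}-\nabla^2_{Y,X}=R(X,Y)-\nabla_{\Tor(X,Y)}$ gives
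\begin{equation}\label{key}
\nabla_X(\kappa\Theta)=(\kappa\nabla\Theta)(X)+(D_X\kappa)\Theta .
\end{equation}
Applying \eqref{key} twice and antisymmetrising, we get
\begin{equation}
R(X,Y)\kappa\Theta=(\kappa\nabla^2\Theta)(X,Y)-(\kappa\nabla^2\Theta)(Y,X)+(\kappa\nabla\Theta)(\Tor(X,Y))+(R^D(X,Y)\kappa)\Theta ,
\end{equation}
where $R^D$ is the curvature of $D$. The first two terms on the right are $\kappa$ acting on the Ricci identity for $\Theta$. Expanding them by the Leibniz rule leaves
\begin{equation}\label{curv}
R^D(X,Y)\kappa=\big((\kappa\Tor)(X,Y),\,-(\kappa R)(X,Y)\big).
\end{equation}

With $\Psi$ as in \eqref{Psi}, set
\begin{equation}
K_m(x)=\{\kappa\in\mathcal E_x:\ \kappa\nabla^j\Psi=0\text{ at }x\text{ for }0\le j\le m\},
\end{equation}
and let $r$ be the rank of $\mathcal E$. Each $\dim K_m$ is integer valued and upper semicontinuous, so it is locally constant on an open dense set. Let $U$ be the intersection of these sets for $m\le r+1$. The spaces $K_m$ decrease with $m$. Hence, near any $x\in U$, there is an $m\le r$ for which $K_m=K_{m+1}$ is a smooth subbundle $K$.

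For a section $\kappa$ of $K$, equation \eqref{key} with $\Theta=\nabla^j\Psi$ and $j\le m$ shows that $D_X\kappa$ also lies in $K$. Since $\Psi$ includes $\Tor$ and $R$, equation \eqref{curv} shows that $D$ is flat on $K$. Every element of $K(x)$ thus extends locally to a parallel section. For a parallel section, \eqref{Dconn} gives $\kappa X=[\xi,X]$, so $\kappa=\Lie_\xi$ on all tensors. As $\kappa$ annihilates $\tau$, $h$ and $\Psi$, the vector $\xi$ is a symmetry.

It remains to find $B$ with $(u(x),B)\in K(x)$. Parallel transport a frame along the streamline through $x$. The components of $(\Psi,\nabla\Psi,\dots,\nabla^m\Psi)$ in this frame trace a curve $\gamma(t)$ in a finite-dimensional real representation of $O(d)$. Invariant polynomials on this representation are scalars, so by (ii) they are constant on the curve.

Invariant polynomials separate the orbits of a compact group. Indeed, one can approximate a continuous function equal to $0$ on one orbit and $1$ on another by a polynomial, and then average over the group. So the curve lies in a single orbit, which is an embedded submanifold. Therefore $\dot\gamma(0)=-B\gamma(0)$ for some $B\in\mathfrak{so}(d)$. This says that $(u(x),B)\in K(x)$.

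We have found a symmetry with $\xi(x)=u(x)$. Its flow preserves $u-\xi$, which therefore vanishes along the orbit of $\xi$ through $x$. That orbit is the streamline, and (iii) follows.

\section{Roots of the dispersion relation}\label{app:roots}

Define $\ell_\pm=1-c_\pm z$, $\ell_0=1-c_0z$ and
\begin{equation}
G(z)=\gamma_\parallel\ell_0-(\tilde\gamma-\gamma_\perp)\,\ell_+\ell_- .
\end{equation}
Let $I=[1/c_-,1/c_+]$ be the interval on which $\ell_+\ell_-\ge0$. On $I$ both factors are non-negative and their sum is positive. We first show that \eqref{disp} has no root with $\operatorname{Re}\lambda>0$, for any $(k,q)$, if and only if $\gamma_\parallel,\gamma_\perp>0$ and $G\ge0$ on $I$.

\emph{Necessity.} At $k=q=0$ the roots are $0$, $-\gamma_\parallel$ and $-\gamma_\perp$, so both rates must be positive. For $z\in I$, put $k=Kz$, $q^2=K^2\ell_+\ell_-$ and $\lambda=-iK+\delta$. As $K\to\infty$ with $\delta$ bounded,
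\begin{equation}
\frac{\Delta}{\lambda+\gamma_\perp}=-iK\big[(\ell_++\ell_-)\,\delta+G\big]+O(1).
\end{equation}
By Rouch\'e's theorem there is a root with $\delta\to-G/(\ell_++\ell_-)$. It grows if $G(z)<0$.

\emph{Sufficiency.} At the endpoints of $I$, the condition $G\ge0$ gives $\ell_0\ge0$, that is $|M|\le1$. Hence $\tilde\gamma>0$. Since $\ell_0$ is affine and $\ell_0(0)=1$, it is strictly positive inside $I$.

Let $q>0$. Then $\lambda=0$ is not a root, because $\operatorname{Re}\Delta(0)=-\gamma_\perp c_+c_-k^2+q^2\tilde\gamma>0$. Suppose that $\lambda=-i\omega$ is a root, with $\omega$ real and non-zero. Put $z=k/\omega$ and $\varrho=q^2/(\gamma_\perp^2+\omega^2)>0$. The real and imaginary parts of $\Delta/(\lambda+\gamma_\perp)=0$ are
\begin{equation}
\omega^2\ell_+\ell_-=\varrho\,(\omega^2+\tilde\gamma\gamma_\perp),\qquad\gamma_\parallel\ell_0=\varrho\,(\tilde\gamma-\gamma_\perp).
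\end{equation}
The first equation places $z$ inside $I$. It also gives $\varrho=\vartheta\,\ell_+\ell_-$, where $\vartheta=\omega^2/(\omega^2+\tilde\gamma\gamma_\perp)$ lies in $(0,1)$. The second equation becomes
\begin{equation}
(1-\vartheta)\gamma_\parallel\ell_0+\vartheta\,G=0 ,
\end{equation}
which is impossible because the left hand side is positive.

So no root meets the imaginary axis in the connected region $q>0$. As $\Delta$ is a monic cubic, the number of growing modes is constant there. At $k=0$ and small $q$, two roots are close to $-\gamma_\parallel$ and $-\gamma_\perp$, and the third is $-q^2\tilde\gamma/(\gamma_\parallel\gamma_\perp)+O(q^4)$. The number of growing modes is therefore zero. By continuity, $\operatorname{Re}\lambda\le0$ also at $q=0$.

\emph{Closed form.} The identities
\begin{equation}
2\ell_0=(1+M)\ell_++(1-M)\ell_-,\qquad 2=(1-\chi)\ell_++(1+\chi)\ell_-
\end{equation}
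let us write $G$ as a homogeneous quadratic form,
\begin{equation}
4G=\gamma_\parallel\big[(1+M)(1-\chi)\,\ell_+^2+(1-M)(1+\chi)\,\ell_-^2\big]+\big[4\gamma_\perp-2\gamma_\parallel(1+\chi M)\big]\ell_+\ell_- .
\end{equation}
On $I$ the ratio $\ell_+/\ell_-$ takes every value in $[0,\infty]$. A form $a_1\ell_+^2+a_2\ell_-^2+a_3\ell_+\ell_-$ is non-negative for all $\ell_\pm\ge0$ exactly when $a_1,a_2\ge0$ and $a_3\ge-2\sqrt{a_1a_2}$. These are the last two conditions in \eqref{crit}.

\end{document}
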